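\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathsf M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}

\title{Whitehead's Realization Problem for Crossed Complexes\\ is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a finite free crossed complex is the
fundamental crossed complex of a CW-complex. This is already so in dimension
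$11$, for fundamental group $\Z^3$ and torsion-free homotopy groups, whereas
over $\Z^2$ every such crossed complex comes from a space. We also show that a
group has cohomological dimension at most two if and only if all crossed
complexes over it with free abelian higher homotopy groups come from spaces.
\end{abstract}

\section{Introduction}

A connected crossed complex is built, like a space, from a fundamental group
$G$, a sequence of $G$-modules, and Postnikov invariants which glue these
modules together. Bullejos, Faro and Garc\'{\i}a-Mu\~noz \cite{BFG} described
these invariants algebraically, as a first step towards an algebraic treatment
of the Postnikov invariants of spaces. Such a programme passes from topology to
algebra through the fundamental crossed complex $\Pi X$ of a CW-complex $X$, for
which
\[
\pi_1(\Pi X)=\pi_1(X),\qquad \pi_n(\Pi X)=H_n(\wt X)\quad(n\geq2).
\]
One would therefore like to know which algebraic data arise in this way. The
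classifying space functor $B$ does not answer the question. The crossed complex
$\Pi B\C$ is in general not equivalent to $\C$, as the case $B\C=K(\Z,2)$ shows,
so $\Pi$ and $B$ are not inverse equivalences, contrary to what is suggested in
\cite[\S4.2]{BFG}.

The question goes back to J.~H.~C.~Whitehead \cite{Wh}, who called free crossed
complexes \emph{homotopy systems}. He proved that those of dimension at most $4$
are realizable, and found one of dimension $5$ which is not. Wall \cite{Wa}
studied the corresponding problem for chain complexes with operators. Steenrod's
problem on equivariant Moore spaces, answered negatively by Carlsson \cite{Ca},
is closely related. Smith \cite{Sm} developed an obstruction theory for
realizing chain complexes, and R\"uping and Stephan \cite{RS} proved
non-realizability results from the multiplicativity of a spectral sequence.

The purpose of this paper is to show that Whitehead's problem has no effective
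solution, and to find the free abelian groups for which this happens. Consider
finite free crossed complexes with fundamental group $\Z^k$ and torsion-free
homotopy groups. \emph{If $k\leq2$ all of them are realizable. For each
$k\geq3$ their realizability is undecidable, even in dimension $11$}
(Theorem~\ref{main}). The word problem plays no role here, and all the homotopy
groups of these crossed complexes can be computed. It follows that no computable
list of conditions on the algebraic Postnikov invariants characterizes the
crossed complexes of spaces. The same holds for the chain complexes of closed
manifolds (Corollary~\ref{manifolds}).

Our approach rests on the fact that a space has cup products and a crossed
complex does not. By the Leibniz rule, a non-zero first Postnikov invariant
forces certain cup products in any realization to be non-zero. These products
must also be equivariant and must commute. We choose the modules and the
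Postnikov invariants so that these requirements become a prescribed system of
quadratic equations. We then show that there is no further obstruction, by
building a space from any solution. Hilbert's tenth problem has been used in
homotopy theory by Anick \cite{An}, and by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek,
Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW} for the extension problem. In
\cite{CKMVW} the quadratic equations are given by products in spaces which are
part of the input. Here the input is linear and the products are the unknowns.

Some cases remain open. We do not settle decidability for finite fundamental
groups, or for $\Z^2$ when the homotopy groups have torsion, and we do not claim
that the dimension $11$ is the least possible.

The paper is organized as follows. Section~\ref{prel} fixes notation and recalls
how to pass from crossed complexes to chain complexes. Section~\ref{two}, which
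is elementary, characterizes the groups of cohomological dimension at most two
by a realization property. Section~\ref{three} is the main one. There we attach
a crossed complex to each system of quadratic equations and prove that it is
realizable exactly when the system is solvable. Two known tools, one from linear
algebra and one from logic, are collected in an appendix.

\section{Crossed complexes and chain complexes with operators}\label{prel}

All crossed complexes have one object, and a crossed complex \emph{over $G$} is
one with fundamental group $G$. A free crossed complex is \emph{finite} if it
has a finite basis. We write $\mathbf D(\Z G)$ for the derived category of
$G$-modules, and $C[n]$ for the complex $C$ shifted up by $n$. For a connected
space $X$ with fundamental group $G$, the chain complex $C_*(\wt X)$ of the
universal cover is an object of $\mathbf D(\Z G)$.

We use the following facts from \cite{Wh}; see also \cite{BHS}. A free crossed
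complex $\C$ over $G$ has an associated complex $\Delta\C$ of free $G$-modules,
equal to $\Z G$ in degree $0$ and with the same basis as $\C$ in positive
degrees. Its homology is $\Z$ in degree $0$, zero in degree $1$, and $\pi_n(\C)$
in degree $n\geq2$. The complex $\Delta\Pi X$ is the cellular chain complex of
$\wt X$. Moreover:
\begin{enumerate}
\item[(W1)] Every chain map $\Delta\C\to\Delta\C'$ which is the identity in
degree $0$ is induced by a morphism $\C\to\C'$ over $G$.
\item[(W2)] Let $X_0$ be the $2$-complex of a presentation of $G$. A complex of
free $G$-modules which agrees with $C_*(\wt X_0)$ in degrees $\leq2$ is
$\Delta\C$ for a free crossed complex $\C$ with base crossed module $\Pi X_0$.
\end{enumerate}
Thus a finite free crossed complex is specified by a finite presentation of $G$
and finitely many matrices over $\Z G$. This is the form in which it is given to
an algorithm.

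\begin{definition}
A crossed complex is \emph{realizable} if it is weakly equivalent to $\Pi X$ for
some CW-complex $X$.
\end{definition}

Every crossed complex is weakly equivalent to a free one, and weakly equivalent
free crossed complexes are homotopy equivalent. The next lemma, in the manner of
\cite{Wa}, shows in particular that a realizable free crossed complex is
\emph{isomorphic} to some $\Pi X$. So our definition agrees with Whitehead's.

\begin{lemma}\label{cells}
Let $\C$ be a free crossed complex over $G$ of dimension at most $m$, where
$3\leq m\leq\infty$. Let $X$ be a connected space with fundamental group $G$. If
a morphism $f:\Delta\C\to C_*(\wt X)$ induces isomorphisms on $H_j$ for $j<m$,
then $\C\cong\Pi X'$ for some CW-complex $X'$.
\end{lemma}

\begin{proof}
We may take $X$ to be a CW-complex with one vertex. After a change of sign and a
chain homotopy, $f$ is the identity in degree $0$. By (W1) it comes from a
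morphism $\C\to\Pi X$, which is realized in dimensions $\leq2$ by a cellular map
from a presentation complex to $X$.

Suppose that $g:X'_n\to X$ realizes $\C$ and $f$ through dimension $n$, with
$2\leq n<m$. Then $g$ is $n$-connected. By the relative Hurewicz theorem,
$\pi_{n+1}(g)$ is the homology in degree $n+1$ of the mapping cone of
$C_*(\wt X'_n)\to C_*(\wt X)$. Each basis element $e$ of degree $n+1$ gives a
cycle $(\partial e,fe)$ of this cone. A representative of the corresponding
homotopy class attaches a cell with boundary $\partial e$ and extends $g$ over
it. The chain carried by the extension differs from $fe$ by a boundary, which we
remove by adding attaching maps of $(n+2)$-cells of $X$. This completes the
induction.
\end{proof}

For a $G$-module $V$ we shall use the Cartan--Leray spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=H^p\big(G;H^q(\wt X;V)\big)\Longrightarrow H^{p+q}(X;V).
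\end{equation}
Additively it is defined for any non-negative complex of $G$-modules in place of
$C_*(\wt X)$, and is natural on $\mathbf D(\Z G)$. When the complex comes from a
space, the cup product pairs the sequences for $V$ and $V'$ to that for
$V\otimes V'$, and the differentials satisfy the Leibniz rule.

\section{Groups of cohomological dimension two}\label{two}

\begin{proposition}\label{positive}
Suppose that $\cd G\leq2$. If the $G$-modules $\pi_q(\C)$, $q\geq2$, have
projective dimension at most $2$, then $\C$ is realizable.
\end{proposition}

\begin{proof}
We may assume that $\C$ is free. Since $\cd G\leq2$, the complex $\Delta\C$ is
isomorphic in $\mathbf D(\Z G)$ to $\Z\oplus C$, where $C$ has homology only in
degrees $\geq2$. Choose free resolutions
\[
0\to P^q_2\to P^q_1\to P^q_0\to H_q(C)\to0,
\]
of infinite rank if necessary. Lift the augmentations to maps $f_0$ from $P_0^q$
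to the $q$-cycles of $C$, and choose $f_1:P^q_1\to C_{q+1}$ with
$\partial f_1=f_0\partial$. The map $f_1\partial$ takes $P_2^q$ to
$(q+1)$-cycles. Hence there are $\theta:P^q_2\to P^{q+1}_0$ and
$f_2:P_2^q\to C_{q+2}$ with $\partial f_2=f_1\partial+f_0\theta$. These maps
form a quasi-isomorphism
\[
P=\Big(\bigoplus_{q\geq2}P^q[q],\ \partial+\theta\Big)\longrightarrow C.
\]

Let $Y_q$ be obtained from $K(G,1)$ by wedging on $q$-spheres indexed by a basis
of $P^q_0$, and attaching $(q+1)$-cells according to $P_1^q\to P_0^q$. Its
universal cover is $(q-1)$-connected, so the Hurewicz map
$\pi_{q+1}(Y_q)\to H_{q+1}(\wt Y_q)=\partial P_2^q$ is onto. For each basis
element $e$ of $P_2^q$ choose a preimage $\alpha(e)$ of $\partial e$. Glue all
the $Y_q$ along $K(G,1)$, and attach a $(q+2)$-cell along $\alpha(e)+\theta(e)$
for each $e$. The resulting space $X$ retracts to $K(G,1)$ and has relative
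chain complex $P$. Thus $C_*(\wt X)\simeq\Z\oplus C$, and Lemma~\ref{cells}
applies.
\end{proof}

\begin{theorem}\label{cd}
For any group $G$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\cd G\leq2$.
\item[\rm(b)] Every crossed complex over $G$ whose higher homotopy groups are
free abelian is realizable.
\item[\rm(c)] Every free crossed complex over $G$ of dimension at most $5$ whose
higher homotopy groups are free abelian is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
A $G$-module which is free as an abelian group has projective dimension at most
$\cd G$. So (a) implies (b) by Proposition~\ref{positive}, and clearly (b)
implies (c).

Assume (c). Let $X_0$ be a presentation complex of $G$, let $A=\pi_2(X_0)$, and
let $k\in H^3(G;A)$ be the class of
\[
0\to A\to C_2(\wt X_0)\to C_1(\wt X_0)\to C_0(\wt X_0)\to\Z\to0 .
\]
Let $P$ be the part in degrees $\leq3$ of a free resolution of $\Z$ with
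$P_0=\Z G$. By (W2), applied to $X_0\vee S^2$, and by (c), there is a space $X$
with $C_*(\wt X)\simeq C_*(\wt X_0)\oplus P[2]$. We have $H_2(\wt X)=A\oplus\Z$
and $H_3(\wt X)=H_4(\wt X)=0$. Therefore rows $1$, $3$ and $4$ of \eqref{ss}
vanish.

The two projections of $A\oplus\Z$ are invariant classes $u\in H^2(\wt X;A)$ and
$v\in H^2(\wt X;\Z)$, with $d_3u=\pm k$ and $d_3v=0$. Since $uv=0$, the Leibniz
rule gives $kv=0$ in $H^3\big(G;\Hom(A\oplus\Z,A)\big)$. Evaluating at the
invariant element $(0,1)$ gives $k=0$. This means that $A$ is a direct summand
of $C_2(\wt X_0)$, so $\cd G\leq2$.
\end{proof}

\section{Crossed complexes over $\Z^3$}\label{three}

In this section $G=\Z^3$ has generators $t_1,t_2,t_3$, and $R=\Z[1/6]$. Let
$U=\Z^{r+1}$, with coordinates $u_0,\dots,u_r$, and let
$\beta:U\times U\to\Z^s$ be a symmetric bilinear map. We consider the system
\[
\Sigma:\qquad \beta(u,u)=0,\quad u_0=1,\qquad u\in U\otimes R .
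\]
The solvability of such systems is undecidable (Theorem~\ref{h10}).

\subsection{The operators attached to a system}

Put $L=U\oplus U$ and define
\[
\delta(u,v)=(0,u),\qquad \varepsilon(u,v)=v_0,\qquad
\omega\big((u,v),(u',v')\big)=\beta(u,v')-\beta(v,u').
\]
The form $\omega$ is alternating and invariant under $\tau=1+\delta$. Let
$S=\Sym^2L\oplus\Z^s$, and for $\ell,\ell'\in L$ put
$\ell\cdot\ell'=\big(\ell\ell',\omega(\ell,\ell')\big)\in S$. With $P$ a second
copy of $L$, let
\[
M^0=\Z,\qquad M^1=L\oplus P,\qquad M^2=S\oplus(L\otimes P),
\]
and $M^i=0$ otherwise. The automorphism $\tau$ acts on these groups in the
natural way, trivially on $\Z$ and $\Z^s$. For $\ell\in L$ define
$\lambda_\ell:M^i\to M^{i+1}$ by
\[
\lambda_\ell(1)=(\ell,0),\qquad
\lambda_\ell(\ell',p)=(\ell\cdot\ell',\ell\otimes p).
\]
Define $D:M^{i+1}\to M^i$ by $D(\ell,p)=\varepsilon(\ell)$ on $M^1$, and on the
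summands of $M^2$ by
\[
D(\ell\ell')=\big(\varepsilon(\ell)\ell'+\varepsilon(\ell')\ell,\,0\big),\qquad
D(\Z^s)=0,\qquad D(\ell\otimes p)=\big(0,\varepsilon(\ell)p\big).
\]
Directly from the definitions,
\begin{equation}\label{relations}
\tau\lambda_\ell\tau^{-1}=\lambda_{\tau\ell},\qquad
D\lambda_\ell-\lambda_\ell D=\varepsilon(\ell)\ \text{ on }M^0,M^1,\qquad
[\lambda_\ell,\lambda_{\ell'}](1)=2\omega(\ell,\ell').
\end{equation}

We also need a list $g_1,\dots,g_m$ of operators of degree $0$ on $M$. All of
them vanish on $M^0$, $L$ and $S$. The first maps $P$ to $L$ by the identity and
$L\otimes P$ to $S$ by $\ell\otimes p\mapsto\ell\cdot p$. Each of the others
acts by some $\varphi$ on $P$ and by $1\otimes\varphi$ on $L\otimes P$. Here
$\varphi$ runs through $\delta$ and the maps $e\oplus e$, with $e$ a matrix unit
of $\mathrm{End}(U)$. Every $g_j$ commutes with $\tau$ and with every
$\lambda_\ell$.

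\begin{lemma}\label{core}
For $i=0,1$ let $y^i:M^i\otimes R\to M^{i+1}\otimes R$ be linear maps commuting
with all the $g_j$, and put $x^i=\tau y^i\tau^{-1}-y^i$. If
\[
y^1x^0=x^1y^0,\qquad \tr(Dx^0)=\pm1,\qquad \tr(Dx^1)\neq0,
\]
then $\Sigma$ has a solution.
\end{lemma}

\begin{proof}
We extend scalars to $R$ throughout. The projection of $M$ onto the summands $P$
and $L\otimes P$ is a sum of some of the $g_j$, so the $y^i$ commute with it.
Hence $y^0=\lambda_b$ for some $b=(u,v)\in L$. Then $x^0=\lambda_a$ with
$a=\delta b=(0,u)$, and $u_0=\tr(Dx^0)=\pm1$.

The maps $\varphi$ generate the full matrix algebra of
$P\cong(R[\delta]/\delta^2)^{r+1}$, whose commutant is $R[\delta]/\delta^2$. So
$y^1$ is given on $P$ by $p\mapsto b_1\otimes p+b_2\otimes\delta p$, for some
$b_1,b_2\in L$. Since it commutes with $g_1$,
\[
y^1(\ell,p)=(b_1\cdot\ell+b_2\cdot\delta\ell,\ b_1\otimes p+b_2\otimes\delta p).
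\]
The map $x^1$ is given by the same formula with $a_j=\delta b_j$ in place of
$b_j$. As $\tr\delta=0$ and $\delta a_2=0$, we find
$\tr(Dx^1)=(2\rk L+1)\,\varepsilon(a_1)$. Thus, writing $b_1=(u',v')$, we have
$a_1=(0,u')$ with $u'\neq0$.

The equation $y^1x^0=x^1y^0$ now reads
\[
b_1\cdot a=a_1\cdot b+a_2\cdot a\qquad\text{in }S.
\]
Its component in the summand $U\otimes U$ of $\Sym^2(U\oplus U)$ is
$u'\otimes u=u\otimes u'$. So $u'=cu$ with $c\neq0$. Its component in $R^s$ is
$\beta(u',u)=-\beta(u',u)$. Therefore $\beta(u,u)=0$, and one of $\pm u$ solves
$\Sigma$.
\end{proof}

\subsection{The crossed complex attached to a system}

The construction $\Phi$ of Appendix~\ref{pairs} replaces the operators
$g_1,\dots,g_m$ on $M^i$ by two commuting nilpotent operators $\xi,\eta$ on
$\Phi M^i=(M^i)^{4m}$. We let $\tau$, $D$ and $\lambda_\ell$ act diagonally on
$\Phi M$. Then $\tau$ and $\lambda_\ell$ commute with $\xi$ and $\eta$.

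Let $\Z[x,y]_j$ be the group of homogeneous polynomials of degree $j$. For
$0\leq j\leq5$ put
\[
N^{2j}=\Z[x,y]_j\oplus\Phi M^{j-3}.
\]
Write $\tau_0$ for the substitution $x\mapsto x$, $y\mapsto y+x$. On $N$ we have
three commuting operators
\[
T_1=\tau_0\oplus6\tau,\qquad T_2=1\oplus(1+\xi),\qquad T_3=1\oplus(1+\eta),
\]
and the operator $\partial/\partial x\oplus D$ of degree $-2$, which we again
call $D$. The homotopy groups of our crossed complex will be
\[
H_{2j}=\Hom(\Z[x,y]_j,\Z)\oplus\Hom(\Phi M^{j-3},R),
\]
where $t_i^{-1}$ acts by the transpose $T_i^*$. We put $H_q=0$ for all other
$q$. Thus $\Hom(H_q,R)=N^q\otimes R$, with $t_i$ acting by $T_i$. The Postnikov
invariants will be represented by the transpose $\theta:H_q\to H_{q+2}$ of $D$,
which need not be equivariant. We put $\theta=0$ on $H_{10}$.

Let $Q$ be the cubical chain complex of $\mathbb R^3$. It is $\Z G$-free on
cells $e_I$, $I\subseteq\{1,2,3\}$. Give $Q\otimes H$ the diagonal action, and
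let $\Theta$ be its equivariant endomorphism determined by
\[
\Theta(e_{123}\otimes h)=e_\emptyset\otimes\theta h,\qquad
\Theta(e_I\otimes h)=0\quad(|I|<3).
\]
Then $K=(Q\otimes H,\ \partial\otimes1+\Theta)$ is a chain complex of
$G$-modules. Filtering by the degree in $H$ shows that its homology is $H$.

\begin{lemma}\label{finite}
Let $\Lambda=\Hom(N,\Z)\subseteq H$. The elements $e_I\otimes h$, $h\in\Lambda$,
generate a finitely generated free subcomplex $K'$ of $K$, and the inclusion is
a quasi-isomorphism.
\end{lemma}

\begin{proof}
Identify $Q\otimes H$ with $\bigoplus_I\Z G\otimes H$ by sending
$g(e_I\otimes h)$ to $g\otimes h$ in the summand $I$. Then $\partial\otimes1$
becomes the Koszul differential of the commuting operators $t_i\otimes T_i^*-1$.
The lattice $\Lambda$ is stable under $\theta$ and the $T_i^*$, which proves the
first assertion. On $H/\Lambda$ the operator $T_1^*=6\tau^*$ is locally
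nilpotent, so $t_1\otimes T_1^*-1$ is invertible on $\Z G\otimes H/\Lambda$.
Hence $K/K'$ has a finite filtration whose quotients are acyclic Koszul
complexes.
\end{proof}

In degrees $\leq2$, the complex $K'$ is the chain complex with operators of the
$2$-skeleton of the $3$-torus wedged with two $2$-spheres. So (W2) allows the
following definition.

\begin{definition}
$\C_\Sigma$ is the finite free crossed complex over $\Z^3$ for which
$\Delta\C_\Sigma$ is the part of $K'$ in degrees $\leq11$.
\end{definition}

Its matrices are computable from $\beta$. Its homotopy groups are torsion-free:
they are the $H_q$ for $2\leq q\leq10$, and a submodule of a free module for
$q=11$.

Call a connected space $X$ with fundamental group $G$ a \emph{model of $K$} if
there is a morphism $C_*(\wt X)\to K$ in $\mathbf D(\Z G)$ inducing isomorphisms
on homology in degrees $\leq10$.

\begin{lemma}\label{model}
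$\C_\Sigma$ is realizable if and only if $K$ has a model.
\end{lemma}

\begin{proof}
A realization is a model, by Lemma~\ref{finite}. Conversely, if $X$ is a model,
the cone of $C_*(\wt X)\to K$ has homology only in degrees $\geq12$. Since
$\Delta\C_\Sigma$ is free of dimension $11$, its inclusion in $K$ lifts to
$C_*(\wt X)$. Lemma~\ref{cells} applies to the lift.
\end{proof}

\subsection{Obtaining a solution from a space}

Write $\M^i=\Phi M^i\otimes R$.

\begin{proposition}\label{necessary}
If $K$ has a model, then $\Sigma$ has a solution.
\end{proposition}

\begin{proof}
Let $X$ be a model. For $q\leq10$ we have $H^q(\wt X;R)=N^q\otimes R$ as a
$G$-module. In particular $x$ and $y$ are classes in $H^2(\wt X;R)$. Nothing is
assumed about the cup products.

The operator $t_1-6$ is nilpotent on $H^2(\wt X;R)\otimes\M^i$ and injective on
the polynomial summands of $N\otimes R$. So the cup products with $x$ and $y$
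restrict to maps
\[
X^i,\,Y^i:\M^i\longrightarrow\M^{i+1}\qquad(i=0,1).
\]
The cup product is equivariant, $t_2$ and $t_3$ fix $y$, and $t_1y=y+x$. Hence
$Y^i$ commutes with $\xi$ and $\eta$, and $X^i=\tau Y^i\tau^{-1}-Y^i$.
Associativity and commutativity give $Y^1X^0=X^1Y^0$.

Let $V$ be a $G$-module which is free of finite rank over $R$. In rows $\leq10$
the spectral sequence \eqref{ss} agrees with that of $K$, and the odd rows among
these vanish. Identify $H^3(G;-)$ with coinvariants by means of $e_{123}$. For
$q\leq10$ the differential
\[
d_3:(N^q\otimes V)^G\longrightarrow(N^{q-2}\otimes V)_G
\]
is then induced by $\pm D\otimes1$. Indeed, an equivariant map $\phi:H_q\to V$
is represented by the cochain $e_\emptyset\otimes h\mapsto\phi(h)$ on $K'$, whose
coboundary is $e_{123}\otimes h\mapsto\pm\phi(\theta h)$. In particular the
invariant class $x$ has $d_3x=\pm1\in H^3(G;R)$.

Take $V=\Hom_R(\M^i,R)$, and let $w\in(\M^i\otimes V)^G$ correspond to the
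identity of $\M^i$. The Leibniz rule $d_3(xw)=(d_3x)w+x\,d_3w$ says that
\[
DX^i=\pm1\pm X^{i-1}D\qquad\text{in }\mathrm{End}_R(\M^i)_G,
\]
where the last term is absent for $i=0$. The trace is defined on these
coinvariants, so
\begin{equation}\label{traces}
\tr(DX^0)=\pm4m,\qquad \tr(DX^1)=\pm4m\rk M^1\pm4m\neq0.
\end{equation}

By Lemma~\ref{symbol}, $Y^i$ is a lower triangular matrix of size $4m$. Its
diagonal entries are all equal to one map $y^i$, which commutes with the $g_j$.
Then $X^i$ is lower triangular with diagonal entries
$x^i=\tau y^i\tau^{-1}-y^i$. It follows that $y^1x^0=x^1y^0$ and
$\tr(DX^i)=4m\tr(Dx^i)$. By \eqref{traces}, Lemma~\ref{core} applies.
\end{proof}

\subsection{Obtaining a space from a solution}

Let $u$ be a solution of $\Sigma$, and put $b=(u,0)$ and $a=(0,u)$. Then
\[
\omega(a,b)=0,\qquad \tau a=a,\quad \tau b=b+a,\qquad
\varepsilon(a)=1,\quad\varepsilon(b)=0 .
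\]
Let $x$ and $y$ act on $\M=\M^0\oplus\M^1\oplus\M^2$ by $\lambda_a$ and
$\lambda_b$. By \eqref{relations} this makes $\M$ a graded $R[x,y]$-module. The
operators $T_2$ and $T_3$ are linear, $T_1$ is $\tau_0$-semilinear, and
\begin{equation}\label{derivation}
Dx-xD=1,\qquad Dy-yD=0\qquad\text{on }\M^0\oplus\M^1.
\end{equation}

This module is free through degree $2$: there are finitely generated free
$R$-modules $V^j\subseteq\M^j$ with
\begin{equation}\label{free}
\M^i=\bigoplus_{j\leq i}R[x,y]_{i-j}\otimes_RV^j\qquad(i\leq2).
\end{equation}
To see this, use $u_0=1$ to write $L\otimes R=Ra\oplus Rb\oplus L_0$. One may
then take for $V^0$, $V^1$ and $V^2$ the sums of $4m$ copies of
\[
R,\qquad L_0\oplus(P\otimes R),\qquad \Sym^2L_0\oplus R^s\oplus(L_0\otimes P).
\]

Let $E$ be a topological abelian group of type $K(\Z^2,2)$ with its natural
action of $GL_2(\Z)$, so that $H^*(E)=\Z[x,y]$. Put
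\[
Y=\prod_{j=0}^2K\big(\Hom_R(V^j,R),\,6+2j\big),\qquad F=E\times Y,
\]
and regard $E$ as the subspace $E\times\{*\}$ of $F$. For $n\geq6$ the reduced
integral homology of $K(R,n)$ vanishes in all degrees $\leq11$ other than $n$.
This is because $p$-torsion can occur only for $p\geq5$ and begins in degree
$n+2p-2$, while further rational classes begin in degree $2n$. By \eqref{free}
we can therefore identify, in degrees $\leq10$, the groups $H_q(F)$ with $H_q$,
and the $R[x,y]$-module $H^*(F,E;R)$ with $\M$.

We first realize the action of $G$, with trivial Postnikov invariants. We use
the obstruction theory for homotopy actions, as in \cite{Co}, and the familiar
device of killing invariants by an automorphism which acts with different
weights in different degrees.

\begin{lemma}\label{action}
There are a $G$-space $F'$ homotopy equivalent to $F$ and a morphism
$C_*(F')\to H$ in $\mathbf D(\Z G)$ which induces the above identification in
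degrees $\leq10$. Here $H$ has zero differential.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the topological monoid of self-equivalences of $F$ of the
form
\[
(e,z)\longmapsto\big(he,\phi(e,z)\big),\qquad h\in GL_2(\Z),\quad\phi(e,*)=* .
\]
As $Y$ is a product of Eilenberg--Mac\,Lane spaces,
\[
\pi_i(\mathcal E)=\bigoplus_j\Hom_R\big(V^j,H^{6+2j-i}(F,E;R)\big)\qquad(i>0).
\]
These groups are $R$-modules, and they vanish for odd $i$. In the same way, by
\eqref{free}, an element of $\pi_0(\mathcal E)$ amounts to an element of
$GL_2(\Z)$ together with a graded automorphism of $\M$ which is semilinear for
it.

Let $\iota$ be the involution of $N\otimes R$ equal to $(-1)^j$ in degree $2j$.
The commuting operators $T_1,T_2,T_3,\iota$ define a homomorphism from
$\widehat G=G\times\Z/2$ to $\pi_0(\mathcal E)$. The obstructions to realizing
it by a map $B\widehat G\to B\mathcal E$ lie in
$H^{i+2}(\widehat G;\pi_i\mathcal E)$, $i\geq1$. For $i=1$ the coefficients are
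zero. For $i\geq2$ the group is zero because $2$ is invertible in $R$ and
$\cd G=3$. So the map exists. Pulling back the associated fibration with fibre
$F$ to $E\widehat G$ gives a $\widehat G$-space $F'\simeq F$.

The monoid $\mathcal E$ respects both the inclusion of $E$ and the projection to
$E$. Hence $C_*(F')\simeq C_*(E)\oplus C$ in $\mathbf D(\Z\widehat G)$, where
$C$ has homology $H_*(F,E)$. It remains to split the truncations of these two
summands in degrees $\leq10$ over $\Z G$.

The action of $G$ on $E$ factors through $\Z$. The group ring of $\Z$ has global
dimension $2$, and $H_*(E)$ lies in even degrees, so the first summand splits.

The homology modules of $C$ in degrees $6$, $8$, $10$ are free of finite rank
over $R$. Since $\Ext_\Z(R,R)=0$, the groups $\Ext^j_{\Z G}$ between them are
$H^j(G;\Hom_R(-,-))$. These are $R$-modules and vanish for $j>3$. The only
Postnikov invariants are therefore those in $\Ext^3_{\Z G}(H_qC,H_{q+2}C)$ for
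$q=6,8$. They are preserved by $\iota$, which acts with opposite signs on $H_qC$
and $H_{q+2}C$. So each equals its negative, and is zero.
\end{proof}

We now introduce the required Postnikov invariants by regluing over the top cell
of the torus.

\begin{proposition}\label{sufficient}
If $\Sigma$ has a solution, then $K$ has a model.
\end{proposition}

\begin{proof}
Let $\sigma$ generate $H^2(S^2)$. Choose a based map $c:S^2\to E$ with
$c^*x=\sigma$ and $c^*y=0$. Choose also a map
$\phi:(S^2\times F,S^2\times E)\to(Y,*)$ with
$\phi^*v=1\times v+\sigma\times Dv$ for all $v\in V^j$. Define
\[
\gamma:S^2\times F\to F,\qquad \gamma(p,e,z)=\big(e+c(p),\phi(p,e,z)\big).
\]
Its restriction to $\{*\}\times F$ is homotopic to the identity. By
\eqref{derivation} and \eqref{free}, the formula
$\gamma^*w=1\times w+\sigma\times Dw$ holds for every $w\in H^*(F;R)$ of degree
$\leq10$. Since $H$ is torsion-free, this gives
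\begin{equation}\label{gamma}
\gamma_*\big([S^2]\times h\big)=\theta h\qquad(h\in H_q,\ q\leq8).
\end{equation}
We transport $\gamma$ to the space $F'$ of Lemma~\ref{action}.

Let $W$ be the cubical $2$-skeleton of $\mathbb R^3$, and let $\alpha:S^2\to W$
be the attaching map of $e_{123}$. Form
\[
\wt X=(W\times F')\cup(G\times D^3\times F'),
\]
attaching $(g,p,z)$, for $p\in S^2$, to $g\big(\alpha(p),\gamma(p,z)\big)$. This
space is simply connected, and it is the universal cover of $X=\wt X/G$.

Consider the following square in $\mathbf D(\Z G)$, whose vertical arrows come
from Lemma~\ref{action}:
\[
\begin{array}{ccc}
\Z G\otimes C_*(F')[2]&\longrightarrow&Q_{\leq2}\otimes C_*(F')\\
\big\downarrow&&\big\downarrow\\
\Z G\otimes H[2]&\longrightarrow&Q_{\leq2}\otimes H .
\end{array}
\]
On the left $G$ acts on the factor $\Z G$ only. The upper arrow is the
connecting morphism of the pair $(\wt X,W\times F')$, so its cone is
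$C_*(\wt X)$. On homology it sends $1\otimes h$ to
\[
\alpha_*[S^2]\times h+[\mathrm{pt}]\times\gamma_*([S^2]\times h).
\]
The lower arrow sends $1\otimes h$ to
$\partial e_{123}\otimes h+e_\emptyset\otimes\theta h$, so its cone is $K$.

We claim that the square commutes. By adjunction, its two composites are
morphisms $C_*(F')[2]\to Q_{\leq2}\otimes H$ in $\mathbf D(\Z)$. The homology of
the target lies in even degrees $\leq12$. The two composites agree on $H_q(F')$:
for $q\leq8$ by \eqref{gamma}, for $q=10$ because $H_{12}=0$, and for $q>10$
trivially. Their difference therefore lies in
\[
\prod_q\Ext_\Z\big(H_q(F'),H_{q+3}(Q_{\leq2}\otimes H)\big).
\]
Only odd $q\leq9$ could contribute, and for these $H_q(F')=0$. This proves the
claim.

We obtain a morphism of cones $C_*(\wt X)\to K$. By the five lemma it is an
isomorphism on homology in degrees $\leq10$.
\end{proof}

\subsection{The undecidability theorem}

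Lemmas~\ref{cells} and \ref{model} and Propositions~\ref{necessary} and
\ref{sufficient} together give:

\begin{theorem}\label{equivalence}
The following are equivalent: the system $\Sigma$ has a solution in $\Z[1/6]$;
the complex $K$ has a model; $\C_\Sigma$ is realizable; $\C_\Sigma\cong\Pi X$
for a finite CW-complex $X$.
\end{theorem}

\begin{theorem}\label{main}
Consider finite free crossed complexes over $\Z^k$ with torsion-free homotopy
groups.
\begin{enumerate}
\item[\rm(a)] If $k\leq2$, all of them are realizable.
\item[\rm(b)] For each $k\geq3$, no algorithm decides which of those of
dimension $11$ are realizable.
\end{enumerate}
Statement {\rm(b)} holds more generally over every fixed group
$\Z^3\times\Gamma$ such that $\Gamma$ has a classifying space with finite
skeleta.
\end{theorem}

\begin{proof}
(a) Let $A$ be one of the higher homotopy groups. As $A$ is torsion-free,
$C_*(\mathbb R^k)\otimes A$ is a flat resolution of $A$ of length $k$. The
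module $A$ is finitely generated over a Noetherian ring, so its projective
dimension is also at most $k$. Proposition~\ref{positive} applies.

(b) For $k=3$ this follows from Theorems~\ref{equivalence} and \ref{h10}. In
general, fix a $K(\Gamma,1)$ with one vertex and finite skeleta, and let $Q'$ be
the chain complex of its universal cover. The part of $K'\otimes Q'$ in degrees
$\leq11$ defines a finite free crossed complex over $\Z^3\times\Gamma$. It has
torsion-free higher homotopy groups and is computable from $\Sigma$. If it is
realized by a space, the cover of that space with fundamental group $\Z^3$ is a
model of $K$. Conversely, if $X$ is a model of $K$, the proof of
Lemma~\ref{model} applied to $X\times K(\Gamma,1)$ shows that it is realizable.
\end{proof}

\begin{corollary}\label{manifolds}
Let $d\geq23$. No algorithm decides whether a finite free complex over
$\Z[\Z^3]$ is chain homotopy equivalent to $C_*(\wt X)$ for a closed smooth
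$d$-manifold $X$ with fundamental group $\Z^3$.
\end{corollary}

\begin{proof}
Let $C=\Delta\C_\Sigma$ and consider $C\oplus C^{d-*}$, where $C^{d-*}$ is the
dual complex. The second summand lies in degrees $\geq12$. So any space with
this chain complex is a model of $K$, and its existence implies that $\Sigma$ is
solvable.

Conversely, if $\Sigma$ is solvable, $C$ is realized up to homotopy by a finite
$11$-dimensional polyhedron. Embed it in $\mathbb R^d$, and let $X$ be the
double of a smooth regular neighbourhood $N$. Then $\pi_1(X)=\Z^3$ and $X$
retracts to $N$. By excision and Lefschetz duality,
$C_*(\wt X)\simeq C_*(\wt N)\oplus C_*(\wt N,\partial\wt N)\simeq
C\oplus C^{d-*}$.
\end{proof}

\appendix
\section{Commuting operators and Diophantine equations}

\subsection{Pairs of commuting operators}\label{pairs}

Gelfand and Ponomarev \cite{GP} observed that any finite family of operators can
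be encoded in two commuting nilpotent operators. We need the following version
of their idea.

Let $V$ be an abelian group with endomorphisms $g_1,\dots,g_m$. On $V^m$ put
\[
f(v_1,\dots,v_m)=(0,v_1,\dots,v_{m-1}),\qquad
g(v_1,\dots,v_m)=(g_1v_1,\dots,g_mv_m).
\]
On $\Phi V=(V^m)^4$ put
\[
\xi(v,v',v'',w)=(0,v,0,v'+fv''),\qquad
\eta(v,v',v'',w)=(0,0,v,fv'+gv'').
\]
The operators $\xi^2$, $\xi\eta$, $\eta\xi$ and $\eta^2$ map the first
coordinate to the last by $1$, $f$, $f$ and $g$ respectively, and kill the other
coordinates. So $\xi$ and $\eta$ commute and are nilpotent.

\begin{lemma}\label{symbol}
Let $\Psi:\Phi V\to\Phi V'$ commute with $\xi$ and $\eta$. As a matrix of size
$4m$ with entries in $\Hom(V,V')$, the map $\Psi$ is lower triangular. Its
diagonal entries are all equal, and they commute with $g_1,\dots,g_m$.
\end{lemma}

\begin{proof}
Let $\psi v$ be the first coordinate of $\Psi(v,0,0,0)$. Applying $\xi$, $\eta$
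and $\xi^2$ gives
\begin{gather*}
\Psi(0,v,0,0)=(0,\psi v,0,*),\qquad \Psi(0,0,v,0)=(0,0,\psi v,*),\\
\Psi(0,0,0,v)=(0,0,0,\psi v).
\end{gather*}
Applying $\xi\eta$ and $\eta^2$ shows that $\psi$ commutes with $f$ and $g$.
Since it commutes with $f$, the matrix $\psi$ is lower triangular with a
constant diagonal entry $\varphi$. The diagonal entries of $\psi g=g\psi$ are
the equations $\varphi g_j=g_j\varphi$.
\end{proof}

\subsection{Hilbert's tenth problem}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, no
algorithm decides whether a polynomial with integer coefficients has a zero in
$\Z$. The same is true of zeros in $\Z[1/n]$, for each fixed $n\geq1$, because
the methods of J.~Robinson \cite{Ro} give a Diophantine definition of $\Z$ in
that ring; see the introduction of \cite{Po}.

\begin{theorem}\label{h10}
No algorithm decides, given $\beta$, whether the system $\Sigma$ of
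Section~\ref{three} has a solution.
\end{theorem}

\begin{proof}
By naming products with new variables, a polynomial equation over $\Z[1/6]$
becomes a system of equations of degree at most $2$ in $u_1,\dots,u_r$.
Homogenize these with $u_0$ and multiply them by $2$. The result has the form
$\beta(u,u)=0$, $u_0=1$, with $\beta$ symmetric and integral.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} D.~Anick, Diophantine equations, Hilbert series, and undecidable
spaces, \emph{Ann. of Math.} 122 (1985), 87--112.
\bibitem{BHS} R.~Brown, P.~J.~Higgins and R.~Sivera, \emph{Nonabelian Algebraic
Topology}, EMS Tracts in Mathematics 15, 2011.
\bibitem{BFG} M.~Bullejos, E.~Faro and M.~A.~Garc\'{\i}a-Mu\~noz, Postnikov
invariants of crossed complexes, \emph{J. Algebra} 285 (2005), 238--291.
\bibitem{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek,
L.~Vok\v{r}\'{\i}nek and U.~Wagner, Extendability of continuous maps is
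undecidable, \emph{Discrete Comput. Geom.} 51 (2014), 24--66.
\bibitem{Ca} G.~Carlsson, A counterexample to a conjecture of Steenrod,
\emph{Invent. Math.} 64 (1981), 171--174.
\bibitem{Co} G.~Cooke, Replacing homotopy actions by topological actions,
\emph{Trans. Amer. Math. Soc.} 237 (1978), 391--406.
\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, Remarks on the classification of
a pair of commuting linear transformations in a finite-dimensional space,
\emph{Funct. Anal. Appl.} 3 (1969), 325--326.
\bibitem{Ma} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press,
1993.
\bibitem{Po} B.~Poonen, Hilbert's tenth problem and Mazur's conjecture for large
subrings of $\mathbb Q$, \emph{J. Amer. Math. Soc.} 16 (2003), 981--990.
\bibitem{Ro} J.~Robinson, Definability and decision problems in arithmetic,
\emph{J. Symbolic Logic} 14 (1949), 98--114.
\bibitem{RS} H.~R\"uping and M.~Stephan, Multiplicativity and nonrealizable
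equivariant chain complexes, arXiv:1905.03091.
\bibitem{Sm} J.~R.~Smith, Topological realizations of chain complexes I. The
general theory, \emph{Topology Appl.} 22 (1986), 301--313.
\bibitem{Wa} C.~T.~C.~Wall, Finiteness conditions for CW complexes II,
\emph{Proc. Roy. Soc. London Ser.~A} 295 (1966), 129--139.
\bibitem{Wh} J.~H.~C.~Whitehead, Combinatorial homotopy II, \emph{Bull. Amer.
Math. Soc.} 55 (1949), 453--496.
\end{thebibliography}

\end{document}
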